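\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{The structure of balanced infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an aperiodic binary word, being balanced, being mechanical and having
minimal complexity are the same property. Gast and Gaujal carried the first
equivalence over to $d$-ary trees, at the price of replacing balance by strong
balance. We remove this hypothesis and give an explicit construction of all
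balanced trees, for every degree and every density. We then determine exactly
the densities at which balanced trees are mechanical, or ultimately mechanical.
At every other density, some balanced tree has doubly exponential complexity.
For almost every density, an arbitrarily sparse part of the strong balance
conditions already forces a balanced tree to be mechanical, and we characterize
the parts that do. Finally, we construct in every degree a balanced tree of
minimal complexity that is not mechanical.
\end{abstract}

\section{Introduction}

Suppose that the nodes of an infinite $d$-ary tree carry labels $0$ and $1$, and
that the numbers of ones in two complete subtrees of the same height never
differ by more than one. What can such a \emph{balanced} tree look like? For
words the answer goes back to \cite{MH,CH}: an aperiodic word is balanced if and
only if it is mechanical, that is, given by integer parts of an affine function,
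if and only if it has $n+1$ factors of each length $n$.

Most extensions to trees start from the last property. Ordered trees with $n+1$
factors are studied in \cite{BBCF}, and colorings of unrooted regular trees with
low complexity in \cite{KL,KLLS}. At the other end of the scale, the entropy of
\cite{PS} measures doubly exponential growth of the number of factors.

The balance property was taken up by Gast and Gaujal \cite{GG,GG2}, whose work
is the closest to ours. They call a tree \emph{strongly balanced} if the same
condition holds for every shape $(n,k)$, meaning $n$ consecutive levels that
start at distance $k$ below a node. Their main theorem says that mechanical
trees are strongly balanced, and that a strongly balanced tree is mechanical if
it is irrational and ultimately mechanical otherwise. For trees that are only
balanced, they prove that the density exists, and they show by examples that
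strong balance may fail. We know of no later description of these trees.

The first part of this paper gives such a description
(Theorem~\ref{th:structure}). To each density we attach an explicit order on the
heights. The balanced trees are exactly the outputs of a construction, governed
by this order, in which no choice ever leads to a dead end. The strongly
balanced ones are those obtained from a total order (Proposition~\ref{prop:strong}),
which turns the rational case of the theorem of \cite{GG} into an equivalence.

The second part determines how far the hypothesis of that theorem can be
weakened. Theorem~\ref{th:range} lists the densities at which balance alone is
enough: a family of numbers with Sturmian expansions, and a family of rationals.
At all the other densities there are balanced trees with $2^{cd^n}$ factors of
size $n$. Theorem~\ref{th:shapes} shows that, for almost every density, a set of
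shapes forces balanced trees to be mechanical if and only if $\min(n,k)$ is
unbounded on it. If all irrational densities are to be covered, however, no
nontrivial shape can be left out. Theorem~\ref{th:sturm} shows that minimal
complexity cannot take the place of strong balance either. A glossary of
examples closes the paper.

\section{Infinite Trees}

\subsection{Factors, balance and mechanical trees}

We use the setting of \cite{GG}. The degree $d\geq2$ is fixed, and
$\N=\{0,1,\dots\}$. A \emph{tree} is rooted, each node has $d$ unordered
children, and each node has a label $0$ or $1$. A \emph{subtree} consists of a
node and all its descendants. The \emph{factor of size $n$} at a node $v$
consists of the first $n$ levels of the subtree of $v$. It has
$S(n)=\frac{d^n-1}{d-1}$ nodes, and $h_v(n)$ denotes its number of ones. Thus
$h_v(0)=0$, the label of $v$ is $h_v(1)$, and
\begin{equation}\label{eq:h}
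h_v(n+1)=h_v(1)+\sum_{c\text{ child of }v}h_c(n).
\end{equation}
The tree has \emph{density} $\alpha$ if $h_v(n)/S(n)\to\alpha$ for all $v$. It
is \emph{rational} if it has finitely many subtrees up to isomorphism, and
\emph{Sturmian} if it has exactly $n+1$ factors of each size $n$ up to
isomorphism.

\begin{defi}[Balance]
A shape is a pair $(n,k)$ with $n\geq1$ and $k\geq0$. A tree is balanced for
this shape if the numbers $h_v(k+n)-h_v(k)$ at any two nodes differ by at most
$1$. It is balanced if this holds for all shapes $(n,0)$, and strongly balanced
if it holds for all shapes.
\end{defi}

\begin{defi}[Mechanical tree]
In a tree of density $\alpha$, a node $v$ is mechanical if, for some
$\phi\in[0,1)$, either $h_v(n)=\fl{S(n)\alpha+\phi}$ for all $n$, or
$h_v(n)=\lceil S(n)\alpha-\phi\rceil$ for all $n$. The tree is mechanical if all
its nodes are, and ultimately mechanical if all but finitely many are.
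\end{defi}

Exchanging the labels $0$ and $1$ preserves all these properties and changes
$\alpha$ into $1-\alpha$.

\subsection{Density}

The first part of the next lemma is in \cite{GG}. We include a short proof.

\begin{lemma}\label{lem:density}
A balanced tree has a density $\alpha$, and
$\min_vh_v(n)\leq S(n)\alpha\leq\max_vh_v(n)$ for all $n$. For any $v$ and $n$,
the mean of $h_u(n)$ over the descendants $u$ of $v$ at distance $k$ tends to
$S(n)\alpha$ as $k\to\infty$.
\end{lemma}

\begin{proof}
A factor of size $nn'$ can be partitioned into factors of size $n$, and also
into factors of size $n'$. Hence $\min_vh_v(n)/S(n)\leq\max_vh_v(n')/S(n')$ for
all $n,n'\geq1$, and some $\alpha$ lies between these two families of numbers.
By balance, $|h_v(n)-S(n)\alpha|\leq1$. The mean in the statement equals
$d^{-k}(h_v(n+k)-h_v(k))$, which is within $2d^{-k}$ of $S(n)\alpha$.
\end{proof}

For $\alpha\in[0,1)$, let $\B_\alpha$ be the set of trees such that
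$h_v(n)-\fl{S(n)\alpha}\in\{0,1\}$ for all $v$ and $n$. These trees are balanced
and have density $\alpha$. It is enough to study them.

\begin{lemma}\label{lem:normal}
Up to exchanging the labels, every balanced tree belongs to some $\B_\alpha$. No
exchange is needed if the density is irrational.
\end{lemma}

\begin{proof}
Let $\alpha$ be the density. When $S(n)\alpha$ is not an integer, the condition
for the size $n$ follows from Lemma~\ref{lem:density}. Since
$S(n+1)\alpha=dS(n)\alpha+\alpha$, the other sizes, if there are any, are the
multiples of some $p\geq1$. The integer $S(p)\alpha$ is the minimum or the
maximum of $h_v(p)$, and after an exchange it is the minimum. Partitioning into
factors of size $p$ gives $h_v(sp)\geq S(sp)\alpha$, so the condition holds for
all sizes. If now $\alpha=1$, all labels are $1$, and the exchanged tree is in
$\B_0$.
\end{proof}

\section{Balanced Trees}

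\subsection{Digits and profiles}

Fix $\alpha\in[0,1)$ and put
\[
m_n=\fl{S(n)\alpha},\qquad x_n=S(n)\alpha-m_n,\qquad a_n=m_{n+1}-dm_n .
\]
Then $a_n=\fl{dx_n+\alpha}\in\{0,\dots,d\}$ and $x_{n+1}=dx_n+\alpha-a_n$, so
$(x_n)$ is the orbit of $0$ under $f(x)=dx+\alpha \bmod 1$. We call the $a_n$
the \emph{digits} of $\alpha$. We add an index $\top$ for the other end of the
unit interval, with the conventions
\[
x_\top=1,\qquad a_\top=d,\qquad \top+1=1,
\]
and we set $I=\N\cup\{\top\}$ and $I_N=\{0,\dots,N,\top\}$. For all $i,j\in I$,
\begin{equation}\label{eq:digits}
x_i\leq x_j\ \Rightarrow\ a_i\leq a_j,
\qquad\qquad
a_i=a_j\ \Leftrightarrow\ x_{j+1}-x_{i+1}=d(x_j-x_i).
\end{equation}

A \emph{profile} is a map $e:I\to\{0,1\}$ with $e(0)=0$ and $e(\top)=1$. Each
node $v$ of a tree of $\B_\alpha$ has a profile, given on $\N$ by
$e_v(n)=h_v(n)-m_n$. For a profile $e$, define
\[
De(n)=a_n+e(n+1)-e(1)\qquad(n\in I).
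\]
Note that $De(0)=0$ and $De(\top)=d$. Equation~\eqref{eq:h} becomes
\begin{equation}\label{eq:split}
\sum_{c\text{ child of }v}e_c=De_v .
\end{equation}
Conversely, attach profiles to the nodes so that \eqref{eq:split} holds, and
label $v$ by $e_v(1)$. Then $h_v(n)=m_n+e_v(n)$ by induction on $n$, so the tree
is in $\B_\alpha$. This induction uses only $m_0=m_1=0$ and $m_{n+1}=dm_n+a_n$.

The two formulas that define a mechanical node read $e_v(n)=\one[x_n\geq1-\phi]$
and $e_v(n)=\one[x_n>\phi]$. If $\alpha$ is irrational, the $x_n$ are distinct,
and therefore
\begin{equation}\label{eq:mech}
v\text{ is mechanical}\iff e_v(i)\leq e_v(j)\text{ whenever }x_i<x_j .
\end{equation}

\begin{defi}[Stable relation]
A relation $R$ on $I$ is stable if it contains all the pairs $(0,n)$ and
$(n,\top)$, and if $iRj$ implies that either $a_i<a_j$, or $a_i=a_j$ and
$(i+1)R(j+1)$. A function $g$ on $I$ is $R$-monotone if $iRj$ implies
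$g(i)\leq g(j)$.
\end{defi}

Stable relations produce trees, through the usual decomposition of a monotone
function into level sets (as for the order polytopes of \cite{St}).

\begin{lemma}\label{lem:canon}
Let $R$ be stable and let $e$ be an $R$-monotone profile. Then $De$ is
$R$-monotone, and it is the sum of the $d$ $R$-monotone profiles
$\one[De\geq c]$, $1\leq c\leq d$.
\end{lemma}

\begin{proof}
Let $iRj$. If $a_i<a_j$, then $De(i)\leq De(j)$ because $e$ takes values in
$\{0,1\}$. If $a_i=a_j$, the same holds because $e(i+1)\leq e(j+1)$. In
particular $0\leq De\leq d$, and the rest follows.
\end{proof}

Giving these $d$ profiles to the children and repeating, we get a tree of
$\B_\alpha$ with root profile $e$, all of whose profiles are $R$-monotone. We
call it the \emph{canonical tree} of $e$. For a mechanical profile this is the
construction by phases of \cite{GG}.

In the other direction, trees produce stable relations. Given a tree of
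$\B_\alpha$, write $i\sqsubseteq j$ if $e_v(i)\leq e_v(j)$ for all its nodes $v$.

\begin{lemma}\label{lem:rel}
The relation $\sqsubseteq$ is transitive and stable, and $i\sqsubseteq j$
implies $x_i\leq x_j$. The tree is balanced for the shape $(n,k)$ if and only if
$k\sqsubseteq k+n$ or $k+n\sqsubseteq k$.
\end{lemma}

\begin{proof}
Transitivity is clear. By Lemma~\ref{lem:density}, the mean of $e_u(i)$ over
level $k$ tends to $x_i$. So $i\sqsubseteq j$ gives $x_i\leq x_j$ and
$a_i\leq a_j$. It also gives $De_v(i)\leq De_v(j)$ by \eqref{eq:split}, which
for $a_i=a_j$ means $e_v(i+1)\leq e_v(j+1)$. Finally, balance for $(n,k)$ fails
exactly when $e_v(k+n)-e_v(k)$ takes both values $1$ and $-1$.
\end{proof}

\subsection{Characterization of balanced trees}

For $n\geq1$, define $l(n),r(n)\in I_{n-1}$ by $l(1)=0$, $r(1)=\top$ and
\[
l(n+1)=\begin{cases}l(n)+1&\text{if }a_{l(n)}=a_n,\\0&\text{otherwise,}\end{cases}
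\qquad
r(n+1)=\begin{cases}r(n)+1&\text{if }a_{r(n)}=a_n,\\ \top&\text{otherwise.}\end{cases}
\]
This recursion is borrowed from one-dimensional dynamics, where it gives the
endpoints of the intervals in Hofbauer's Markov diagram of $f$ \cite{Ho}. Call a
profile \emph{admissible} if
\[
e(l(n))\leq e(n)\leq e(r(n))\qquad\text{for all }n\geq1 .
\]

\begin{theorem}\label{th:structure}
For every $\alpha\in[0,1)$, the trees of $\B_\alpha$ are exactly the trees built
as follows.
\begin{enumerate}
\item Give the root any admissible profile.
\item When a node has received the profile $e$, label it by $e(1)$ and put
$g=De$. Let $C(0)=\emptyset$ and let $C(\top)$ be the set of its children. For
$n=1,2,\dots$, choose any set $C(n)$ with
\[
C(l(n))\subseteq C(n)\subseteq C(r(n)),\qquad |C(n)|=g(n).
\]
Give the child $c$ the profile $n\mapsto\one[c\in C(n)]$.
\end{enumerate}
The construction is never blocked. The values of the root profile can be chosen
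one after the other, and, whatever the earlier choices, the number of possible
sets $C(n)$ is
\[
\binom{g(r(n))-g(l(n))}{g(n)-g(l(n))}\geq1 .
\]
\end{theorem}

By Lemma~\ref{lem:normal}, this describes all balanced trees. For the proof,
draw an arrow $0\to\top$, and arrows $l(n)\to n\to r(n)$ for all $n\geq1$. Write
$i\preceq j$ if a path, possibly empty, leads from $i$ to $j$, and
$i\preceq_Nj$ if there is such a path inside $I_N$. The admissible profiles are
the $\preceq$-monotone ones.

\begin{lemma}\label{lem:order}
The relation $\preceq$ is stable, and $l(n)\preceq_{n-1}r(n)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Iterating $l$ and $r$ shows that $0\preceq_Nn\preceq_N\top$ for $n\in I_N$. By
induction and \eqref{eq:digits}, $x_{l(n)}\leq x_n\leq x_{r(n)}$, so the digits
do not decrease along a path. Suppose that $i\preceq_Nj$ and $a_i=a_j$. Then the
digit is constant along the path, so the arrow $0\to\top$ is not used. By the
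definition of $l$ and $r$, adding $1$ to both ends of an arrow of this path gives
an arrow. Hence $i+1\preceq_{N+1}j+1$, and $\preceq$ is stable.

The second claim holds for $n=1$. Assume it for $n$. If $l(n+1)=0$ or
$r(n+1)=\top$, it holds for $n+1$ by the first sentence of the proof. Otherwise
$a_{l(n)}=a_n=a_{r(n)}$, and we have just seen that $l(n)+1\preceq_nr(n)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
In a tree of $\B_\alpha$, the stability of $\sqsubseteq$ gives
$l(n)\sqsubseteq n\sqsubseteq r(n)$ by induction. So all its profiles are
admissible. By \eqref{eq:split}, the tree is obtained with the choices
$C(n)=\{c:e_c(n)=1\}$.

Conversely, let us run the construction. Once the constraints of index less than
$n$ are met, Lemma~\ref{lem:order} gives $e(l(n))\leq e(r(n))$ in the first
step, and $C(l(n))\subseteq C(r(n))$ in the second. If $e$ is admissible,
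Lemma~\ref{lem:canon} gives $g(l(n))\leq g(n)\leq g(r(n))$. The number of
choices is thus as stated. The profiles given to the children are admissible and
satisfy \eqref{eq:split}, so the construction goes on and yields a tree of
$\B_\alpha$.
\end{proof}

\subsection{Strongly balanced trees}

Let $\leq_\alpha$ be the total order that sorts $I$ by increasing $x_n$, and by
increasing $n$ in case of a tie. It is stable by \eqref{eq:digits}.

\begin{prop}\label{prop:strong}
Up to exchanging the labels, the strongly balanced trees are exactly the
canonical trees of the $\leq_\alpha$-monotone profiles, for $\alpha\in[0,1)$.
\end{prop}

\begin{proof}
These trees are strongly balanced by Lemma~\ref{lem:rel}. Conversely, take a
strongly balanced tree of $\B_\alpha$. By the same lemma, $x_i<x_j$ implies
$i\sqsubseteq j$. If there are ties, let $x_k=x_{k+p}$ be the first repetition
in the orbit. If $k=0$, then $k\sqsubseteq k+p$. If $k\geq1$, no $x_n$ with
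$n\geq1$ vanishes. Exchanging the labels then gives a tree of $\B_{1-\alpha}$,
and replaces $x_n$ and $e_v(n)$ by $1-x_n$ and $1-e_v(n)$ for $n\geq1$. As $k$
and $k+p$ are comparable, we may again assume $k\sqsubseteq k+p$. Stability
gives $i\sqsubseteq i+p$ for all $i\geq k$, so all profiles are
$\leq_\alpha$-monotone. The profiles of the children of $v$ are then nested, so
they are the level sets of their sum $De_v$.
\end{proof}

\section{Balanced and Mechanical Trees}

\subsection{Equivalence between balanced and mechanical trees}

The densities at which balance is enough can be read from the classical
staircase function
\[
\Lambda(\theta)=(d-1)^2\sum_{n\geq1}\frac{\fl{n\theta}}{d^n},\qquad 0\leq\theta<1
\]
(see \cite{AD}). Put
\begin{align*}
\K_d&=\{\Lambda(\theta):\theta\text{ irrational}\},\\
\Q_d&=\{0,1\}\cup\Big\{\Lambda(q/p)-\frac{j}{S(p)}:\ 0<q<p,\ \gcd(p,q)=1,\ j=0,\dots,d-1\Big\}.
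\end{align*}

\begin{theorem}\label{th:range}
Let $\alpha\in[0,1]$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\item If $\alpha\in\K_d$, every balanced tree of density $\alpha$ is mechanical.
\item If $\alpha\in\Q_d$, every balanced tree of density $\alpha$ is ultimately
mechanical, and some are not mechanical.
\item Otherwise, there are $c>0$ and a balanced tree of density $\alpha$ in
which every subtree has at least $2^{cd^n}$ factors of size $n$ for all large $n$.
\end{enumerate}
\end{theorem}

Mechanical trees are rational or Sturmian \cite{GG}, so the tree in (iii) has no
mechanical subtree. Hence balance implies ultimate mechanicity exactly on
$\K_d\cup\Q_d$, and mechanicity exactly on $\K_d$. The order $d^n$ of the exponent
in (iii) is the largest possible, since there are at most $2^{S(n)}$ factors.

Call a digit \emph{extreme} if it is $0$ or $d$, and \emph{inner} otherwise. We
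first translate the three cases into properties of the digits. The next lemma
is a form of the known link between Sturmian words and orbits of multiplication
by $d$ that stay in an arc of length $1/d$; see \cite{BD} and the survey
\cite{AG}.

\begin{lemma}\label{lem:stair}
The sets $\K_d$ and $\Q_d$ are invariant under $\alpha\mapsto1-\alpha$. Every
$\alpha\in[0,1)$ is of one of the following two kinds.
\begin{enumerate}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\item $\alpha=\Lambda(\theta)$. Then all the digits are extreme. If $\theta$ is
irrational, so is $\alpha$. If $\theta=q/p$, then $x_p=0$.
\item $0<S(p)(\Lambda(q/p)-\alpha)\leq d-1$ for some coprime $0<q<p$. Then
$a_{p-1}$ is the first inner digit, and $x_p=0$ if and only if
$S(p)(\Lambda(q/p)-\alpha)$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Lambda$ is strictly increasing and right-continuous, with
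$\Lambda(0)=0$ and $\Lambda(1^-)=(d-1)^2\sum_{n\geq1}(n-1)d^{-n}=1$. Its only
discontinuities are at the reduced fractions $q/p\in(0,1)$, where it jumps by
$(d-1)^2\sum_{s\geq1}d^{-sp}=(d-1)/S(p)$. So every $\alpha$ is of kind (a) or
(b). Also, for $0<\theta<1$, the sum $\Lambda(\theta)+\Lambda(1-\theta)$ equals
$1$ plus the jump at $\theta$. This gives the symmetry.

(a) Let $b_n=\fl{(n+1)\theta}-\fl{n\theta}\in\{0,1\}$ and
$y_n=\sum_{k\geq0}b_{n+k}d^{-k}$. Summation by parts gives $\alpha=(d-1)y_0$ and
\[
y_n-y_0=(d-1)\sum_{k\geq1}\big(\fl{(n+k)\theta}-\fl{n\theta}-\fl{k\theta}\big)d^{-k}.
\]
Each bracket is $0$ or $1$. At least one is $0$, because the fractional parts of
the $k\theta$, $k\geq1$, have infimum $0$. So $0\leq y_n-y_0<1$. Since
$y_{n+1}-y_0=d(y_n-y_0)+\alpha-db_n$, we get $x_n=y_n-y_0$ and $a_n=db_n$. If
$\theta=q/p$, then $y_p=y_0$. If $\alpha$ is rational, the digits are eventually
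periodic, so the mean $\theta$ of the $b_n$ is rational.

(b) For $\theta$ slightly below $q/p$, part (a) shows that $\Lambda(\theta)$ and
$\Lambda(q/p)$ have the same extreme digits $a_0,\dots,a_{p-2}$, hence the same
$m_0,\dots,m_{p-1}$. Each $m_n$ is a nondecreasing function of the density, and
$\Lambda(\theta)<\alpha<\Lambda(q/p)$, so $\alpha$ shares these values. For
$\Lambda(q/p)$ we have $a_{p-1}=d$ and $x_p=0$, that is,
$S(p)\Lambda(q/p)=dm_{p-1}+d$. Thus
$S(p)\alpha-dm_{p-1}=d-S(p)(\Lambda(q/p)-\alpha)\in[1,d)$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:chain}
If $a_0,\dots,a_{N-1}$ are extreme, any two elements of $I_N$ are comparable for
$\preceq$.
\end{lemma}

\begin{proof}
The case $N=0$ is clear. To pass from $N$ to $N+1$, we must compare $i+1$ and
$j+1$ for $0\leq i,j\leq N$. If $a_i=a_j$, we use the induction hypothesis and
stability. Otherwise, say $a_i=d$ and $a_j=0$. Then $i\preceq\top$ and
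$0\preceq j$ give $i+1\preceq1\preceq j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range} (i) and (ii)]
By Lemma~\ref{lem:normal} and the symmetry, it is enough to treat $\alpha<1$ and
trees of $\B_\alpha$. By Theorem~\ref{th:structure}, $i\preceq j$ implies
$i\sqsubseteq j$. In case (i), $\alpha$ is irrational and any two indices are
comparable. So $x_i<x_j$ implies $i\sqsubseteq j$ by Lemma~\ref{lem:rel}, and
\eqref{eq:mech} applies.

In case (ii), let $p\geq1$ be minimal with $x_p=0$. By Lemma~\ref{lem:stair}, it
exists and $a_0,\dots,a_{p-2}$ are extreme. We count exceptional blocks as in
\cite{GG}. Call $u$ a \emph{defect} if $e_u(p)=1$. Partitioning into factors of
size $p$ shows that $e_v(sp)$ is the number of defects at distances
$0,p,\dots,(s-1)p$ below $v$. This number is therefore at most $1$. Applying
this to the nodes of the first $p$ levels, we find at most $S(p)$ defects in the
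whole tree.

So all but finitely many nodes $v$ have no defect in their subtree. For such a
node, $h_v(n+p)-h_v(n)=d^nS(p)\alpha=m_{n+p}-m_n$. Thus $e_v$ has period $p$ on
$\N$, as $(x_n)$ does. On $I_{p-1}$ the $x_n$ are distinct, and
Lemmas~\ref{lem:chain} and~\ref{lem:rel} show that $e_v(n)$ is a nondecreasing
function of $x_n$. Hence $e_v(n)=\one[x_n\geq t]$ for some $t\in(0,1]$ and all
$n$, and $v$ is mechanical.

Finally, no arrow ends at $0$, so $n\mapsto\one[p\preceq n]$ is an admissible
profile. The root of its canonical tree has $h(p)=S(p)\alpha+1$ and is not
mechanical.
\end{proof}

In case (iii), Lemma~\ref{lem:stair} gives $p\geq2$ such that $a_{p-1}$ is the
first inner digit and $x_p>0$. Call a node $u$ \emph{free} if $0<De_u(n)<d$ for
both $n=p-1$ and $n=p$.

\begin{lemma}\label{lem:free}
In case (iii), there is $k$ such that the canonical tree of every admissible
profile has a free node at depth $k$.
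\end{lemma}

\begin{proof}
We have $0<\alpha<1$, $x_{p-1}>0$ and $x_p-x_{p-1}=(d-1)x_{p-1}+\alpha-a_{p-1}$.
We claim that $|x_p-x_{p-1}|<1-1/d$. If $x_p-x_{p-1}\geq1-1/d$, then
$x_{p-1}<1/d$, and the identity with $a_{p-1}\geq1$ gives a contradiction. If
$x_{p-1}-x_p\geq1-1/d$, then $1-x_{p-1}\leq1/d$, and the identity with
$a_{p-1}\leq d-1$ gives a contradiction.

It follows that the open intervals $(0,1)$, $(1-dx_{p-1},d-dx_{p-1})$ and
$(1-dx_p,d-dx_p)$ meet pairwise, and so have a common subinterval. Choose
integers $k$ and $s_0$ such that $[(s_0-2)/d^k,(s_0+2)/d^k]$ lies in all three.

Take a canonical tree, with root $o$. Put $H_t(n)=h_o(n+t)-h_o(t)$ and
\[
\Delta_u(n)=h_u(n+1)-h_u(1)=dm_n+De_u(n).
\]
The children of $u$ have the counting functions $\fl{(\Delta_u+c)/d}$,
$0\leq c<d$. We claim that the functions $\Delta_u$ at depth $t$ are
\[
n\mapsto\fl{(H_{t+1}(n)+s)/d^t},\qquad 0\leq s<d^t .
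\]
This holds for $t=0$. If it holds for $t$, the counting functions at depth $t+1$
are $\fl{(H_{t+1}+s)/d^{t+1}}$, $0\leq s<d^{t+1}$. Since
$H_{t+1}(n+1)=H_{t+2}(n)+H_{t+1}(1)$, the corresponding $\Delta$ is
$\fl{(H_{t+2}+s')/d^{t+1}}$, where $s'$ is the residue of $H_{t+1}(1)+s$ modulo
$d^{t+1}$. This proves the claim.

Now $H_{k+1}(n)=d^{k+1}S(n)\alpha+\eta_n$ with $|\eta_n|\leq2$. So some node $u$
at depth $k$ has $De_u(n)=\fl{dx_n+(s_0+\eta_n)/d^k}$ for all $n\in\N$. This
node is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range} (iii)]
Call a node \emph{twisted} if neither of its sets $C(p-1)$ and $C(p)$ contains
the other. This can be read from its factor of size $p+1$, and it never happens
for a canonical splitting. The digits of $l(p-1)$ and $r(p-1)$ are extreme, so
$l(p)=0$ and $r(p)=\top$. In Theorem~\ref{th:structure}, $C(p)$ may thus be any
set of the prescribed size. At a free node, both sets are nonempty and proper,
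so we can make the node twisted.

Let $Z(n)$ be the minimum, over admissible profiles $e$, of the number of
non-isomorphic factors of size $n$ at the root of a tree of $\B_\alpha$ with root
profile $e$. Starting from any $e$, split canonically down to a free node at
depth $k$, twist it, and start again from one of its children. For each $t<2d$,
this gives a tree with exactly $t$ twisted nodes, all at depth less than
$2d(k+1)$. Hence $Z(n_0)\geq2d$ for $n_0=2d(k+1)+p$.

Once the root is split, its $d$ subtrees can be chosen independently. So
$Z(n+1)\geq Z(n)^d/d!$. As $d!\leq d^{d-1}$, we get
$Z(n+1)/d\geq(Z(n)/d)^d$, and
\[
Z(n)\geq2^{d^{n-n_0}}\qquad(n\geq n_0).
\]

It remains to gather many factors in one tree. We assign profiles in stages
$n=n_0,n_0+1,\dots$, each of which adds finitely many levels. At stage $n$, first
split canonically until every node $v$ of the former last level has at least
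$Z(n)$ descendants on the new last level. Each of them can receive at least
$Z(n)$ different factors of size $n$. So, choosing one after the other, we can
fill $n$ more levels in such a way that $Z(n)$ distinct factors of size $n$ occur
below each such $v$. The resulting tree has the required property, with
$c=d^{-n_0}$.
\end{proof}

\subsection{Between balance and strong balance}

We now ask how many of the strong balance conditions are needed at the other
densities. For a set $W$ of shapes, call a tree \emph{$W$-balanced} if it is
balanced and also balanced for every shape in $W$.

\begin{theorem}\label{th:shapes}
Let $W$ be a set of shapes.
\begin{enumerate}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\item If $\min(n,k)$ is unbounded on $W$, then for Lebesgue almost every
$\alpha$, every $W$-balanced tree of density $\alpha$ is mechanical.
\item If $\min(n,k)$ is bounded on $W$, then for almost every $\alpha$, some
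$W$-balanced tree of density $\alpha$ is not ultimately mechanical.
\item For every shape $(n,k)\neq(1,0)$, there is a tree of irrational density
that is balanced for all the other shapes and is not mechanical.
\end{enumerate}
\end{theorem}

The shape $(1,0)$ is excluded because every tree is balanced for it.

\begin{proof}[Proof of (i)]
Fix integers $i,j\geq1$ and a rational $\varepsilon\in(0,1)$. For $(n,k)\in W$
with $n,k>i+j$, consider the set of $\alpha$ such that
\begin{equation}\label{eq:near}
x_{k-i}<\varepsilon\qquad\text{and}\qquad x_{k+n-j}>1-\varepsilon .
\end{equation}
The two conditions are periodic in $\alpha$, with periods $1/S(k-i)$ and
$1/S(k+n-j)$. When $\min(n,k)\to\infty$, the first period tends to $0$ and the
second is negligible compared with the first. So the relative measure of this
set in any fixed interval tends to $\varepsilon^2$. The set of $\alpha$ for which
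\eqref{eq:near} holds for no shape of $W$ thus has relative measure at most
$1-\varepsilon^2$ in every interval. By the Lebesgue density theorem, it is
null. Take an irrational $\alpha$ outside these countably many null sets, and a
$W$-balanced tree of density $\alpha$.

Let $i,j\geq1$ with $x_i<x_j$. Choose $\varepsilon$ such that
$2d^{i+j}\varepsilon$ is less than all the distances between the points $x_s$,
$s\in I_{i+j}$, and then $(n,k)\in W$ satisfying \eqref{eq:near}. We have
\begin{align*}
x_{k-i+s}&=x_s+d^sx_{k-i}&&(1\leq s\leq i),\\
x_{k+n-j+s}&=x_s-d^s(1-x_{k+n-j})&&(1\leq s\leq j),
\end{align*}
since these equalities hold modulo $1$ and their right sides lie in $[0,1)$. By
\eqref{eq:digits}, the $i$ digits read from $0$ and from $k-i$ agree, and so do
the $j$ digits read from $\top$ and from $k+n-j$. By stability,
$0\sqsubseteq k-i$ gives $i\sqsubseteq k$, and $k+n-j\sqsubseteq\top$ gives
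$k+n\sqsubseteq j$. The same equalities show that $x_k<x_{k+n}$, so
$k\sqsubseteq k+n$ by Lemma~\ref{lem:rel}. Hence $i\sqsubseteq j$, and the tree
is mechanical by \eqref{eq:mech}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\min(n,k)\leq L$ on $W$. We only assume that $(x_n)$ is dense in $[0,1]$,
which forces $\alpha$ to be irrational. This holds when $\alpha/(d-1)$ is normal
in base $d$, hence for almost every $\alpha$.

Say that $i,j\in I$ \emph{agree for $s$ steps} if $a_{i+t}=a_{j+t}$ for
$0\leq t<s$. Let $R$ consist of the pairs $(i+s,j+s)$, $s\geq0$, such that
$x_i\leq x_j$, the indices $i$ and $j$ agree for $s$ steps, and either one of
them is in $I_L$, or both are integers with $|i-j|\leq L$. This relation is
stable by \eqref{eq:digits}. By Lemma~\ref{lem:rel}, the canonical tree of any
$R$-monotone profile is $W$-balanced.

Call two distinct integers \emph{linked} if they can be written $i+s$ and $j+s$,
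where $i\in I_L$ and $j\in I$ agree for $s$ steps. We may take $i+s$ to be the
smaller one, because otherwise $j\in I_L$ too.

\emph{If $p$ is linked to two smaller integers, these are linked to each other.}
Indeed, write them $i+s$ and $i'+s'$ as above, with $s\leq s'$. The $s$ digits
read from $i$ and the $s$ digits read from $i'+(s'-s)$ are both
$a_{p-s},\dots,a_{p-1}$. So these two indices agree for $s$ steps, as required.

Since $\alpha$ is irrational, the digits are not eventually all equal to $1$.
Choose $M$ such that no sequence $a_ia_{i+1}\cdots$ with $i\in I_L$ starts with
more than $M$ ones. Choose an open interval $J\subset(0,1)$ that avoids
$x_0,\dots,x_{L+M}$ and is disjoint from $f(J),\dots,f^L(J)$; a small interval
around a suitable non-periodic point will do. Put $V=\{p:x_p\in J\}$. For
$N\geq1$, let $p_N$ be the least $p\in V$ such that $p>N$ and
$a_{p-N}=\dots=a_{p-1}=1$. It exists because the orbit visits $\psi^N(J)$, where
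$\psi(x)=(x+1-\alpha)/d$ is the inverse branch of $f$ with digit $1$.

\emph{No $p_N$ is linked to a smaller element $i+s$ of $V$.} If $s<N$, the $s$
digits read from $i$ are ones, so $i+s\leq L+M$, which is excluded. If
$s\geq N$, the last $N$ of these digits are ones. As $a_0$ and $a_\top$ are not
$1$, this contradicts the minimality of $p_N$.

We now use a familiar argument on chordal graphs. Suppose that two distinct
numbers $p_N$ and $p_{N'}$ are joined by a path of links inside $V$, and take a
shortest one. Its largest element is not an end, by the second claim. It is not
an interior point, by the first. So the distinct numbers $p_N$ lie in distinct
connected components of $V$.

Define $e(p)=0$ if $x_p\leq\inf J$ and $e(p)=1$ if $x_p\geq\sup J$, and let $e$
be constant, equal to $0$ or $1$, on each component of $V$. Any such profile is
$R$-monotone. Indeed, only pairs inside $V$ need checking, and two distinct
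elements of $V$ differ by more than $L$, so they are linked if they are related
by $R$. Since $p_N>N$, we can form infinitely many disjoint pairs
$\{p_N,p_{N'}\}$ of distinct numbers with $N,N'\to\infty$. In each pair, give the
value $1$ to the element with the smaller $x$, and $0$ to the other.

Suppose that all the nodes at some depth $t$ of the canonical tree of $e$ are
mechanical. Take a pair $\{p,p'\}$ as above with $N,N'\geq t$ and $x_p<x_{p'}$.
Then $p-t$ and $p'-t$ agree for $t$ steps, so $x_{p-t}<x_{p'-t}$, and
$e_u(p-t)\leq e_u(p'-t)$ for all $u$ at depth $t$. Going up one level at a time
with \eqref{eq:split} gives $e(p)\leq e(p')$, a contradiction. So every level
contains a node that is not mechanical.
\end{proof}

\begin{proof}[Proof of (iii)]
Put $i=k$ and $j=k+n$. Take the letter $b=0$ and the word $z=0^{n-1}1$ if
$n\geq2$, and take $b=1$ and $z=0$ if $n=1$. Define
\[
c_1c_2\cdots=b^i\,z\,z\,1\,z\,1^2\,z\,1^3\cdots,\qquad
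y_p=\sum_{t\geq1}c_{p+t}d^{-t},\qquad \alpha=(d-1)y_0 .
\]
This word is not eventually periodic. So $\alpha\in(0,1)$ is irrational, and the
$y_p$ are distinct points of $(0,1)$, ordered like the suffixes that define them.
Moreover $x_p\equiv y_p-y_0$ modulo $1$. The suffixes that start with $z$ are
$zz1\cdots$ (for $p=i$), then $z1z\cdots$ (for $p=j$), and then larger ones, which
start with $z11$. Hence no $y_p$, not even $y_0$, lies strictly between $y_i$ and
$y_j$. It follows that $x_j-x_i=y_j-y_i>0$, and that no $x_p$ lies strictly
between $x_i$ and $x_j$.

There are no $p,p'\in I$ with $a_p=a_{p'}$, $p+1=i$ and $p'+1=j$. This is clear
if $i=0$. If $i\geq1$, we would have, modulo $1$,
\[
\frac{y_j-y_i}{d}=x_{p'}-x_p\equiv y_{j-1}-y_{i-1}=\frac{c_j-c_i+y_j-y_i}{d},
\]
which is impossible since $c_j-c_i=\pm1$.

Let $\chi:\N\to\{0,1\}$ be the indicator of $\{p:x_p>x_j\}\cup\{i\}$. Then
$x_p<x_{p'}$ implies $\chi(p)\leq\chi(p')$, except for $(p,p')=(i,j)$. By the
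previous paragraph and the proof of Lemma~\ref{lem:canon}, the function
$g(p)=a_p+\chi(p+1)-\chi(1)$ is $\leq_\alpha$-monotone on $I$, with $g(0)=0$ and
$g(\top)=d$. The canonical trees of its $d$ level sets are mechanical. Attach
them to a root $o$ with label $\chi(1)-\chi(0)$. This label is $\chi(1)$ if
$i\geq1$, and it is $0$ if $i=0$, because then $j\geq2$ and $x_1>x_j$. By
\eqref{eq:h}, $h_o(p)=m_p+\chi(p)-\chi(0)$.

Therefore, for $p,p'\in\N$ with $x_p<x_{p'}$, the number
$h_v(p')-h_v(p)-(m_{p'}-m_p)$ is $0$ or $1$ at every node, with one exception: it
is $-1$ for $v=o$ and $(p,p')=(i,j)$. The tree is thus balanced for all shapes
other than $(n,k)$, and its root is not mechanical.
\end{proof}

\subsection{Link with Sturmian trees}

It is shown in \cite{GG} that a Sturmian tree need not be balanced, and that a
balanced tree need not be mechanical. Even the two properties together do not
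force a tree to be mechanical.

\begin{theorem}\label{th:sturm}
For every $d\geq2$, there is a balanced Sturmian tree of irrational density in
which no subtree is strongly balanced.
\end{theorem}

We use two facts from Section~3 of \cite{GG}: a tree with at most $n$ factors of
some size $n\geq1$ is rational, and the density of a rational tree, when it
exists, is a rational number.

\begin{proof}
\textbf{Digits.} This time we start from the digits. With the blocks $X=d\,1$
and $Y=d\,d\,0$, let
\[
a_0a_1a_2\cdots=0\;d\;1\;0\;XY\,XY^2\,XY^3\cdots,
\]
and define $m_0=0$ and $m_{n+1}=dm_n+a_n$. We keep the conventions on $\top$ and
the definition of $D$. Write $i\lhd j$ if $a_ia_{i+1}\cdots$ is lexicographically
smaller than $a_ja_{j+1}\cdots$. The sequence is not eventually periodic, so this
is a strict total order on $I$. If $i\lhd j$ and $a_i=a_j$, then $i+1\lhd j+1$.
Inspection of the sequence shows the following.
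\begin{itemize}
\item Among the indices where a block starts, $4$ is the least, and $1\lhd4$.
\item Among the indices with digit $1$, the least is $2$. Each of the others is
followed by the start of a block.
\item The least index is $0$, since every other zero is followed by a block. The
greatest is $\top$, since in the sequence $dd$ is always followed by $0$.
\end{itemize}

\textbf{Construction.} Let $I'=I\setminus\{3\}$ and
$U=\{n\in I':2\lhd n\}=\{n\neq2:a_n\geq1\}$. Let $E$ consist of the profiles that
are $\lhd$-monotone on $I'$ and vanish at $3$, together with the indicator $e_*$
of $U\cup\{3\}$.

Let $e\in E$ and $g=De$. Then $g$ is monotone on $I'$. Indeed, the proof of
Lemma~\ref{lem:canon} applies to every pair $i\lhd j$ in $I'$, except when $i=2$
and $a_j=1$. In that case $j+1\in U$, so $e(3)\leq e(j+1)$ holds too. Also
$g(3)=e(4)-e(1)\in\{0,1\}$. For $c=1,\dots,d$, give the $c$-th child the profile
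\[
e_c(n)=\one[g(n)\geq c]\quad(n\in I'),\qquad e_c(3)=g(3)\,\one[c=2].
\]
These profiles add up to $g$. To see that they lie in $E$, we must check that
$e_2=e_*$ when $g(3)=1$. In that case $e(1)=0$, so $e\neq e_*$ and $e(3)=0$.
Also $e(4)=1$, so $e$ equals $1$ at the start of every block. Hence $g(2)=1$,
$g(n)=2$ at the other indices with digit $1$, $g(n)\leq1$ if $a_n=0$, and
$g(n)\geq2$ if $a_n=d$. So $e_2=e_*$.

Starting from $e_*$ and repeating, we get a tree with $h_v(n)=m_n+e_v(n)$ and
$e_v\in E$ for all $v$. It is balanced. The values of $e_v$ on $\{1,\dots,n\}$
determine the label of $v$ and the profiles of its children on
$\{1,\dots,n-1\}$. By induction, they determine the factor of size $n$ at $v$.
The set $E$ has at most $n+1$ restrictions to $\{1,\dots,n\}$: for $n\leq2$ they
are all monotone, and for $n\geq3$ there are at most $n$ besides that of $e_*$.
So the tree has at most $n+1$ factors of size $n$.

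\textbf{Density.} Let $y_n=\sum_{t\geq0}a_{n+t}d^{-t-1}$. Then
$d^ny_0=m_n+y_n$, so the density is $\alpha=(d-1)y_0$. If it were rational, the
bounded sequence $(y_n)$ would take finitely many values. Putting $X$ or $Y$ in
front of a sequence changes its value $t$ into $1+(1+t)/d^2$ or $1+1/d+t/d^3$.
These increasing contractions have the fixed points
\[
t_X=\frac{d^2+1}{d^2-1}\ <\ t_Y=\frac{d^2(d+1)}{d^3-1},
\]
where the inequality reduces to $d^2+d+1<d^3$. An infinite sequence of blocks
thus has its value in $[t_X,t_Y]$, and in $[t_X,t_Y)$ if it starts with $X$. The
values of the suffixes $Y^sX\cdots$ therefore tend to $t_Y$ without reaching it.
So $\alpha$ is irrational. By the two facts recalled above, the tree is Sturmian.

By Lemma~\ref{lem:density}, $m_n=\fl{S(n)\alpha}$, and in every subtree the means
of $e_u(2)$ and $e_u(3)$ over deep levels tend to $x_2>0$ and $x_3>0$. So every
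subtree has a node with $e_u(3)=1$, hence $e_u(2)=0$, and a node with $e_u(2)=1$,
hence $e_u(3)=0$. By Lemma~\ref{lem:rel}, it is not balanced for the shape
$(1,2)$.
\end{proof}

\section{Glossary}

We end with examples of each kind of behavior.

\begin{enumerate}
\item \emph{Densities at which balanced trees are mechanical} -- The elements of
$\K_2$ are the numbers whose binary expansion is a characteristic Sturmian word,
such as the Fibonacci word $0.0100101001\dots$. For any $d$, the first $n$ digits
of an element of $\K_d$ depend only on the position of $\theta$ among the
fractions with denominator at most $n$. They take $O(n^2)$ values and determine
$\alpha$ within $1/S(n)$, so $\K_d$ has Hausdorff dimension zero.

\item \emph{Densities at which balanced trees are only ultimately mechanical} --
For $d=2$, the first ones are $0$, $1$, $1/3$, $2/3$, $1/7$, $2/7$, $5/7$ and
$6/7$.

\item \emph{Densities with doubly exponential complexity} -- For $d=2$, the whole
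interval $(1/3,2/3)$ falls under Theorem~\ref{th:range}~(iii). It contains the
density $4/7$ of the rational tree of \cite{GG} that is balanced but not strongly
balanced. For $\alpha=1/2$ we have $a_n=1$, $l(n)=0$ and $r(n)=\top$ for all
$n\geq1$, so every profile is admissible.

\item \emph{Algebraic densities} -- The number $\sum_n\fl{n\theta}d^{-n}$ is
transcendental for every irrational $\theta$ (see \cite{AD,LOW}). So every
irrational algebraic density also falls under Theorem~\ref{th:range}~(iii).

\item \emph{Sparse sets of shapes} -- For almost every density, the shapes
$(n!,n!)$, $n\geq1$, are enough to make a balanced tree mechanical. The set of all
shapes with $n\leq L$ or $k\leq L$ is not enough, however large $L$ is.
\end{enumerate}

\end{document}
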